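\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{\textbf{Twist-Hinged Dissections\\of Arbitrary Polygons}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any finite family of polygons of equal area has a common
twist-hinged dissection, answering a question of Frederickson.  The
pieces form a single chain, which moves through $3$-space from any of
the polygons to any other without collision.  The number of pieces is
polynomial in the number of polygons and the size of an unhinged
dissection.  We deduce that the polygons also have a common
piano-hinged dissection.
\end{abstract}

% ----------------------------------------------------------------------
\section{Introduction}

In 2002 Frederickson~\cite{Fre02} posed the problem of whether every
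two polygons of equal area have a \emph{twist-hinged dissection}.  In
such a dissection the pieces are pinned together at interior points of
their edges, and one polygon becomes the other by turning pieces over
through the third dimension.  Without hinges a dissection always
exists, by the Wallace--Bolyai--Gerwien theorem; see~\cite{Fre97}.
For \emph{swing} hinges, which join pieces at vertices and turn in the
plane, special cases~\cite{Epp01,DDE05} were followed by the general
theorem of Abbott et al.~\cite{AAC12}.

For twist hinges, constructions are known for many particular pairs
and families of polygons~\cite{Fre02,Fre07}, but to our knowledge the
general problem has remained open.  Frederickson can replace a swing
hinge by two twist hinges when its two pieces lie snugly against each
other in both polygons.  The theorem of Abbott et al.\ does not provide
hinges of that kind.  We solve the problem by a direct construction:

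\begin{theorem}\label{thm:main}
Any $k$ polygons of equal area have a common twist-hinged dissection.
Its pieces form a chain that moves without collision from any of the
polygons to any other.  If the polygons have a common unhinged
dissection into $m$ triangles, then $O(km^4)$ pieces suffice.
\end{theorem}

\noindent
The polygons may be nonconvex and may have holes; we require only that
each has connected interior.  The bound does not depend on the shapes
of the triangles.  Pieces have zero thickness throughout.

The method comes from the vertex-unfoldings of Demaine, Eppstein,
Erickson, Hart, and O'Rourke~\cite{DEE01}.  They cover a triangulation
by short cycles, merge the cycles into one tour by local flips, and lay
the tour out so that each triangle has a strip of the plane to itself.
We do the same with cycles of positive width.  The new difficulty is
that the tours of different polygons must reach the triangles in the
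same order and at exactly the same distances.  Two other ingredients
have precedents.  Thin chains carved from the boundaries of pieces are
used in~\cite{AAC12}, and concentric offset curves are merged into a
single curve in tool-path planning~\cite{ZGH16}.

Section~\ref{sec:piano} carries the existence result over to
Frederickson's piano hinges.

% ----------------------------------------------------------------------
\section{Construction Overview}
\label{sec:overview}

Suppose two polygonal pieces abut along edges, and let $H$ be a point
interior to both edges.  A \emph{twist hinge} at $H$ lets one piece
rotate relative to the other about an \emph{axis}: the line through
$H$ that lies in the plane of the pieces and is perpendicular to those
edges.  The hinge has two flat positions, which differ by reflecting
one piece in the axis.  A chain of pieces joined by twist hinges
\emph{forms} a polygon if it has a flat position in which the pieces
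tile the polygon.  A motion is \emph{without collision} if no piece
ever meets the relative interior of another.

A \emph{ribbon} of width $w$ is a sequence of trapezoids of height $w$
with disjoint interiors, called \emph{stretches}, whose midlines form
an oriented polygonal curve.  At each \emph{bend} of this curve, the
two adjacent stretches share a leg, the \emph{miter}, which lies along
the angle bisector.  A stretch may degenerate to a triangle.  Lengths
are measured along the midline, so the area of a ribbon is $w$ times
its length.

We begin with a familiar property of mitered joints; see
Figure~\ref{fig}(a).

\begin{lemma}\label{lem:miter}
A half turn of a twist hinge at the midpoint of a miter straightens
the bend.
\end{lemma}

\begin{proof}
Let the ribbon turn through the angle $2\alpha$, where
$0<\alpha<\pi/2$.  Take coordinates $(\xi,\eta)$ at the hinge, with
$\xi$ pointing forward along the axis and $\eta$ pointing to the inside
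of the turn.  Near the bend, the ribbon is the set
\begin{equation}\label{eq:bend}
 g(\xi,\eta):=\bigl|\,\eta-|\xi|\tan\alpha\,\bigr|\le\rho,
 \qquad\text{where } \rho=\frac{w}{2\cos\alpha}.
\end{equation}
Replacing $\eta$ by $-\eta$ in the half $\xi\ge0$ gives the straight
strip $|\eta+\xi\tan\alpha|\le\rho$.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.42]
\draw (-2,-.5)--(.5,-.5)--(.5,2)--(-.5,2)--(-.5,.5)--(-2,.5)--cycle;
\draw (.5,-.5)--(-.5,.5);
\draw[dashed] (-1.3,-1.3)--(1.3,1.3);
\fill (0,0) circle (.1);
\draw[->] (1.6,0)--(2.4,0);
\draw (3,-.5) rectangle (7,.5);
\draw (5.5,-.5)--(4.5,.5);
\fill (5,0) circle (.1);
\node at (2.5,-3) {(a)};
\begin{scope}[shift={(12.5,0)}]
\draw[dotted] (-2,-2) rectangle (2,2);
\foreach \y in {-1.5,-.5,.5,1.5} \draw (-3,\y)--(3,\y);
\draw[->] (3.6,0)--(4.4,0);
\node at (4,-3) {(b)};
\end{scope}
\begin{scope}[shift={(20.5,0)}]
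\draw[dotted] (-2,-2) rectangle (2,2);
\draw (-3,.5)--(-1.5,.5)--(-1.5,-.5)--(-3,-.5);
\draw (-3,1.5)--(-.5,1.5)--(-.5,-1.5)--(-3,-1.5);
\draw (3,.5)--(1.5,.5)--(1.5,-.5)--(3,-.5);
\draw (3,1.5)--(.5,1.5)--(.5,-1.5)--(3,-1.5);
\end{scope}
\end{tikzpicture}
\caption{(a) Straightening a bend.  (b) A flip of order $2$; only the
midlines are drawn.}
\label{fig}
\end{figure}

A \emph{necklace} in a polygon $P$ is a tiling of $P$ by one closed
ribbon of width $w$ and triangles $B_1,\dots,B_m$, called \emph{beads}.
It is given for every sufficiently small $w$, with a sequence of bend
angles that does not depend on $w$.  We require the following.

\begin{enumerate}
\item
The bends are grouped into \emph{corners}, which are single bends, and
\emph{U-turns}.  A U-turn consists of two consecutive right-angle bends
in the same direction, joined by a stretch of length at least $w$ and
at most $O(w)$.

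\item
A longest side of each bead, its \emph{base}, is the entire left side
of a stretch that begins and ends with left-turning corners.  The
midpoint of the midline of this stretch is the bead's \emph{mark}.
The stretches of different beads are distinct and not consecutive.

\item
Call the corners, U-turns, and marks \emph{features}, and measure their
\emph{positions} along the ribbon from the first mark.  As $w\to0$, the
length of the ribbon converges, and the positions of the features
converge to distinct points of the limiting circle.
\end{enumerate}

Necklaces in polygons $P_1,\dots,P_k$ of equal area are
\emph{compatible} if, for each $j$, their $j$th beads agree up to an
orientation-preserving isometry that matches the bases, their $j$th
marks have exactly the same position, and no other features clash.
The last condition means that two features with the same limiting
position are either corresponding marks, or corners with exactly the
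same position and signed angle.

\begin{lemma}\label{lem:chain}
If $P_1,\dots,P_k$ have compatible necklaces with $F$ features in all,
then for small $w$ one twist-hinged chain of at most $3F$ pieces forms
every $P_a$.
\end{lemma}

\begin{proof}
The ribbons have equal areas and hence equal lengths.  List the
limiting positions of all their features.  Midway between every two
consecutive positions, make a \emph{square cut} across each ribbon,
perpendicular to its midline.  These cuts divide the ribbons into
corresponding \emph{cells} of equal lengths.  For small $w$, each cell
contains a single feature in one or more of the ribbons, has the same
shape in all of those, and is a rectangle in the others.

If the feature is a corner or a U-turn, cut the cell along its one or
two miters and hinge each miter at its midpoint.  By
Lemma~\ref{lem:miter}, these pieces form both the bent cell and the
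rectangle.  If the feature is a mark, the cell is a rectangle in every
ribbon, and its left side lies along the base of the bead.  We call it
the bead's \emph{carrier}, and fuse carrier and bead into one piece.

Finally, hinge the square cuts at their midpoints, except for the
first cut after the stretch of $B_1$, where the chain ends.  To form
$P_a$, put each cell in its place in the necklace of $P_a$.
Consecutive cells abut along edges of length $w$ with a common
midpoint.  The hinge between them is therefore in one of its two flat
positions, whichever way up the pieces lie.
\end{proof}

The chain has a \emph{straight layout}, in which the cells are
rectangles in a horizontal row and the beads stand on top.  The base
angles of a bead are acute, so the beads occupy disjoint vertical
strips.  To prove Theorem~\ref{thm:main}, we construct compatible
necklaces and then show how to move the chain from each polygon to the
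straight layout.

% ----------------------------------------------------------------------
\section{Necklaces in Polygons}
\label{sec:necklaces}

By the Wallace--Bolyai--Gerwien theorem~\cite{Fre97}, there are
triangles $T_1,\dots,T_m$ that tile each of $P_1,\dots,P_k$ after
suitable rotations and translations.  The tilings need not be
edge-to-edge.  We may assume $m\ge2$.  Choose a longest side of each
triangle as its base, and number the triangles so that $T_1$ has the
longest base, of length $s$.  Put
\[
 \lambda=s/m,\qquad M=12m^2,\qquad \ell_j=(j-1)M+1,\qquad N=\ell_m .
\]

\emph{Lane $\ell$} of $T_j$ is the set of points of $T_j$ whose
distance from its boundary lies between $(\ell-1)w$ and $\ell w$.  It
is a closed ribbon with three corners.  Orient even lanes
counterclockwise and odd lanes clockwise.  From $T_j$ we cut lanes
$1,\dots,2N+1-\ell_j$, and the triangle that remains is the bead $B_j$.
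The innermost of these lanes is the \emph{collar} of $B_j$.  Its number
is even and greater than $N$, and the bead lies on its left.  Nothing
so far depends on which polygon the triangles tile.

Now fix one polygon $P$.  The lanes play the role of the disconnected
scaffold of~\cite{DEE01}, and we connect them by the following
operation.  Suppose the square $[-nw,nw]^2$ is filled by straight
horizontal portions of $2n$ lanes.  A \emph{flip of order $n$} refills
its left half with the $n$ nested U-turns
\[
 \bigl\{(x,y): x\ge-nw,\ \ (r-1)w\le\max(x+nw,\,|y|)\le rw\bigr\},
 \qquad r=1,\dots,n,
\]
and its right half with their mirror images.  See
Figure~\ref{fig}(b).  The flip joins the $r$th lane above the center to
the $r$th lane below it.  If these two lanes run in opposite directions
and belong to different closed ribbons, it merges those ribbons into
one and respects their orientations.

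We use three kinds of flips.  Each is made at, or directly inward from,
a point in the interior of a side of a triangle.  We call this point
its \emph{site}.

\begin{enumerate}
\item \emph{Tree flips.}
Call two triangles adjacent if they share a segment in $P$.  The
adjacency graph is connected because the interior of $P$ is.  For each
edge of a spanning tree, make a flip of order $N$ centered at an
interior point of the shared segment.  It joins lane $\ell$ of one
triangle to lane $\ell$ of the other, for every $\ell\le N$.

\item \emph{Detour flips.}
On the side of $T_j$ that precedes the base in counterclockwise order,
choose an open interval $I_j$ containing no site of a tree flip.  At a
site $x_j\in I_j$, make a flip of order $N+1-\ell_j$ centered between
lanes $N$ and $N+1$.  It joins lane $\ell$ to lane $2N+1-\ell$ for
$\ell_j\le\ell\le N$.
\end{enumerate}

At this stage we have $N$ closed ribbons $C_1,\dots,C_N$.  The ribbon
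$C_\ell$ is made from lane $\ell$ of every triangle, together with lane
$2N+1-\ell$ of each $T_j$ with $\ell_j\le\ell$.  In particular, the
collar of $B_j$ belongs to $C_{\ell_j}$, wherever $T_j$ lies in $P$.
This is the purpose of the detours: visiting the ribbons in order will
visit the beads in order.

\begin{enumerate}
\setcounter{enumi}{2}
\item \emph{Switches.}
The base of $T_1$ contains at most $m-1$ sites, so it contains an open
interval $J$ of length $\lambda$ with none.  Let $o_\ell$ be the point
on the midline of lane $\ell$ of $T_1$ that lies directly inward from
the midpoint of $J$.  For $1\le\ell<N$, choose
$y_\ell\in(0,\lambda/2)$.  Make a flip of order $1$ between lanes
$\ell$ and $\ell+1$, at distance $y_\ell$ before $o_\ell$ along
$C_\ell$, and hence at distance $y_\ell$ after $o_{\ell+1}$ along
$C_{\ell+1}$.  We call it switch $\ell$.
\end{enumerate}

\begin{lemma}\label{lem:necklace}
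For every choice of the $x_j$ and $y_\ell$, these flips produce a
necklace in $P$ with $O(m^4)$ features.
\end{lemma}

\begin{proof}
The flips that involve any one lane have distinct sites.  For small
$w$, their squares therefore have disjoint interiors and avoid the
corners.  Every pair of lanes that we join runs in opposite directions.
The joined pairs form a spanning tree on the set of all lanes, so the
result is a single closed oriented ribbon.

The only flip that involves a collar is its detour flip, which is not
on the base.  Thus each bead has a whole stretch along its base, as
required.  Consecutive features are joined by a portion of a lane that
converges to a segment of positive length, so the limiting positions
are distinct.  There are at most $2Nm=O(m^4)$ lanes.  Each lane
contributes three corners, and each joined pair contributes two
U-turns.
\end{proof}

\subsection{Making the Necklaces Compatible}

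We now use the switches to put the marks in prescribed positions, and
use the remaining freedom to separate the other features.  We first
work in the limit $w\to0$, where each lane becomes a copy of the
boundary of its triangle.  The limiting length $L_\ell$ of $C_\ell$ is
a sum of perimeters.  It does not depend on $P$, and $L_\ell\le6ms$.
Write
\[
 A_\ell=L_1+\dots+L_\ell,\qquad Y_\ell=y_1+\dots+y_\ell,\qquad
 A_0=Y_0=0 .
\]

Starting at $o_1$, the necklace runs around $C_1$ to switch $1$, then
around $C_2$ to switch $2$, and so on.  After going around $C_N$ it
zigzags back to $o_1$ alongside $J$, through switches $N-1,\dots,1$.
Let $f$ be a feature of $C_\ell$, and let $t(f)$ be the distance from
$o_\ell$ forward to $f$ along $C_\ell$.  Its distance from $o_1$ along
the necklace is
\begin{equation}\label{eq:pos}
 A_{\ell-1}-2Y_{\ell-1}+t(f).
\end{equation}
The only other features are the two U-turns of each switch $\ell$.
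Their distances from $o_1$ are
\begin{equation}\label{eq:switch}
 A_\ell-Y_{\ell-1}-Y_\ell
 \qquad\text{and}\qquad
 A_N-Y_{\ell-1}-Y_\ell .
\end{equation}
Call the marks and the corners of the collars \emph{shared} features,
and all the others \emph{private}.

\begin{lemma}\label{lem:tune}
The $x_j$ and $y_\ell$ can be chosen so that the limiting positions of
the shared features take values independent of $P$, while those of the
private features avoid any given finite set.
\end{lemma}

\begin{proof}
Let $t_j$ be the value of $t$ at the $j$th mark.  It depends on the
detour sites but not on the switches.  Impose the equations
\begin{equation}\label{eq:tune}
 2\bigl(Y_{jM}-Y_{(j-1)M}\bigr)=t_{j+1}-t_j+M\lambda/2,
 \qquad j=1,\dots,m-1 .
\end{equation}
Since $|t_{j+1}-t_j|<6ms=M\lambda/2$, each right side lies in
$(0,M\lambda)$.  Each left side is twice the sum of its own block of
$M$ variables from $(0,\lambda/2)$.  So the equations have a solution
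for every choice of the $x_j\in I_j$.  The set $\Omega$ of all
solutions $(x,y)$ is a nonempty open subset of an affine space, and the
position of every feature is an affine function on $\Omega$.

By \eqref{eq:pos} and \eqref{eq:tune}, the distance from the first mark
to the $j$th is
\[
 A_{(j-1)M}-(j-1)M\lambda/2 ,
\]
which is independent of $P$.  The necklace enters the collar of $B_j$
on the side preceding the base.  It passes one corner, the mark, and
two more corners before it leaves.  The positions of these corners
relative to the mark are thus independent of $P$ as well.

We claim that no private feature has a constant position on $\Omega$.
With $x$ fixed, any $Y_\ell$ whose index is not a multiple of $M$ can be
varied slightly on its own.  By \eqref{eq:switch}, this proves the
claim for the U-turns of the switches.  By \eqref{eq:pos}, it proves
the claim for the features of $C_\ell$, unless $\ell=\ell_j$ for some
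$j$.

So let $f$ be a private feature of $C_{\ell_j}$.  Its position relative
to the $j$th mark is $t(f)-t_j$.  Move $x_j$ a small distance
$\varepsilon$ in the direction of lane $\ell_j$, and adjust $y$ to stay
in $\Omega$.  The route from $o_{\ell_j}$ to the mark gains
$\varepsilon$ on that lane and another $\varepsilon$ on the collar, so
$t_j$ increases by $2\varepsilon$.  The value $t(f)$ increases by
$\varepsilon$ if $f$ is a U-turn of this detour flip, and is unchanged
otherwise.  In both cases $t(f)-t_j$ changes, which proves the claim.

The choices to be avoided therefore lie in finitely many proper affine
subspaces, and these cannot cover $\Omega$.
\end{proof}

\begin{theorem}\label{thm:compatible}
The polygons $P_1,\dots,P_k$ have compatible necklaces with $O(km^4)$
features in all.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tune} to the polygons in turn, each time avoiding
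all limiting positions already used.  For $w>0$, the distance from mark
$j$ to mark $j+1$, where $j<m$, differs from its limit by $O(w)$.
Changing $y_{\ell_j}$ by $\varepsilon$ changes this distance by exactly
$-2\varepsilon$ and does not affect the other $m-2$ such distances.
Corrections of size $O(w)$ therefore give the marks exactly the same
positions in all the polygons, without altering any limiting position.
The corners of a collar then agree exactly too, because their angles
and their distances from the mark depend only on $T_j$ and $w$.
\end{proof}

With Lemma~\ref{lem:chain}, this proves all of Theorem~\ref{thm:main}
except the existence of the motion.

% ----------------------------------------------------------------------
\section{Continuous Motion}
\label{sec:motion}

Let the chain form a polygon $P$ in the horizontal plane $\Pi$.  We
lift it from one end and straighten one bend at a time.  The part
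already straightened must not fall back into $\Pi$, so we begin to
turn each hinge before we finish the previous one.

Let $S_0,\dots,S_n$ be the stretches in order along the chain.  Here
$S_0$ and $S_n$ are the two parts of the stretch containing the
unhinged cut, and neither has a bead.  Let $H_i$ be the hinge at the
bend between $S_{i-1}$ and $S_i$, and let $2\alpha_i$ be the angle of
that bend.  The middle stretches of U-turns are \emph{short}, and all
others are \emph{long}.  No two short stretches are consecutive.  There
is a constant $c>0$, independent of $w$, such that every long stretch
has length at least $c$ and every carrier is at least $c$ from the ends
of its stretch.  Fix $\delta\in(0,\pi/4)$ with
$\alpha_i+2\delta<\pi/2$ for all $i$.  We take $w$ small in terms of
$c$, $\delta$, and the $\alpha_i$.

Let $\varphi_i$ be the angle through which $H_i$ has been turned, in
the sense that raises the inner side of $S_i$.  Thus $\varphi_i=0$ in
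$P$, and the bend is straight when $\varphi_i=\pi$.

Turning the two hinges of a carrier through opposite angles
\emph{rolls} the carrier and its bead about the midline and moves
nothing else.  A bead is \emph{upright} if it lies in the vertical
plane through its carrier's midline, on the upper side.  Within a
straight part of the chain, turning hinges at square cuts never causes
a collision.  Indeed, the cells stay in separate slabs perpendicular to
the midline and within distance $w/2$ of it.  The beads also stay in
slabs separate from one another, at distance at least $w/2$ from the
midline.

In \emph{state $i$}, the stretches $S_0,\dots,S_{i-1}$ and their beads
are in their original places, $\varphi_i=\pi/2$, all later bends are
straight, and all later beads are upright.  The part of the chain
beyond $H_i$ is the \emph{tail}.  Apart from its carriers and beads,
the tail is flat.

Extend the coordinates of \eqref{eq:bend} at $H_i$ by a third
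coordinate, pointing upward, and attach this frame to $S_{i-1}$.  Write
$\alpha=\alpha_i$.  When $\varphi_i=\varphi$, the flat part of the tail
consists of points
\begin{equation}\label{eq:tail}
 (\xi,\ \eta\cos\varphi,\ \eta\sin\varphi)
 \qquad\text{with}\qquad
 \xi\ge0,\quad |\eta-\xi\tan\alpha|\le\rho .
\end{equation}
The points with $\eta\le0$ form a small triangle, the \emph{heel}, on
which $|\eta|+\xi\tan\alpha\le\rho$.  The heel belongs to $S_i$, even
if $S_i$ is short.  In particular, the points of \eqref{eq:tail} on the
axis have the same place relative to $S_{i-1}$ as they had in $P$.

\begin{lemma}\label{lem:step}
For $i\ge2$, the chain moves from state $i$ to state $i-1$ without
collision.
\end{lemma}

\begin{proof}
We use four steps.
\begin{enumerate}
\item Increase $\varphi_{i-1}$ from $0$ to $\delta$.
\item Increase $\varphi_i$ from $\pi/2$ to $\pi$.
\item If $S_{i-1}$ has a bead, roll it upright.
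\item Increase $\varphi_{i-1}$ from $\delta$ to $\pi/2$.
\end{enumerate}
Throughout, we roll the beads that are already upright so that they
remain so.  This is a continuous motion, because the inclination of
the tail never exceeds $\max_r\alpha_r+\delta<\pi/2$.

Consider Steps 1 and 2.  Write $\varphi=\varphi_i\in[\pi/2,\pi]$,
$\psi=\varphi_{i-1}\in(0,\delta]$, and $\alpha'=\alpha_{i-1}$.  Let
$\Pi'$ be the plane of $S_{i-1}$.  Let $d(\xi,\eta)$ be the signed
distance in $\Pi'$ from the axis of $H_{i-1}$, positive on the raised
side.  It increases at rate $\sin\alpha'$ in the forward direction
$u=(\cos\alpha,-\sin\alpha)$ of $S_{i-1}$.  There are two cases.
\begin{itemize}
\item[(L)] If $S_{i-1}$ is long, then within distance $O(w)$ of $H_i$
we have $d\ge c\sin\alpha'-O(w)\ge\rho/\cos\alpha$.
\item[(S)] If $S_{i-1}$ is short, then $\alpha=\alpha'=\pi/4$ and the
two axes are perpendicular.  Hence $d=d_0+\xi$ with
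$d_0\ge w/\sqrt2=\rho$.
\end{itemize}
The stretch $S_{i-1}$ and its bead meet $\Pi$ only on the axis of
$H_{i-1}$, at points that have not moved.  So they do not collide with
the pieces lying in $\Pi$.  It remains to check the tail.

\smallskip\noindent
\emph{The tail does not collide with $S_{i-1}$ or its bead.}
For $\varphi<\pi$, the flat part of the tail meets $\Pi'$ only on the
axis of $H_i$, where the contacts are those in $P$.  For $\varphi=\pi$,
it continues $S_{i-1}$ in a straight line.  The direction of the tail
has component
$\cos^2\alpha-\sin^2\alpha\cos\varphi\ge\cos^2\alpha$ along $u$.  Its
carriers are therefore at least $c\cos^2\alpha-w/2$ beyond $H_i$ in
direction $u$, whereas $S_{i-1}$ and its bead reach at most $\rho$
beyond $H_i$.  Finally, the midline of the tail lies on or above
$\Pi'$.  An upright bead extends from this midline in a direction
within $\alpha+2\delta<\pi/2$ of the upward normal of $\Pi'$, so it
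lies strictly above $\Pi'$.

\smallskip\noindent
\emph{Outside the heel, the tail is above $\Pi$.}
Since $1+\cos\varphi\le\sin\varphi$, a point \eqref{eq:tail} with
$\eta\ge0$ has height
\[
 d(\xi,\eta\cos\varphi)\sin\psi+\eta\sin\varphi\cos\psi
 \ \ge\
 d(\xi,-\eta)\sin\psi+\eta\sin\varphi\,(\cos\psi-\sin\psi).
\]
The point $(\xi,-\eta)$ is reached from the miter at $H_i$ by moving in
direction $u$, and $d>0$ on that miter by (L) and (S).  So the height
is positive.  On the midline, at distance $t$ from $H_i$, it is at
least
\[
 t\,\bigl(\sin\alpha'\sin\psi
   +\sin\alpha\sin\varphi\,(\cos\psi-\sin\psi)\bigr).
\]
As $\varphi=\pi/2$ or $\psi=\delta$, the coefficient of $t$ has a
positive lower bound independent of $w$.  The carriers have $t\ge c$,
so they are above $\Pi$ however they are rolled.  The upright beads are
above $\Pi$ too.

\smallskip\noindent
\emph{The heel crosses $\Pi$ only in the vacated region.}
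By this region we mean the part of $P$ originally covered by
$S_{i-1},\dots,S_n$.  Suppose a point $p$ of the heel lies in $\Pi$.
It lies at depth $h=|\eta|\sin\varphi$ below the point
$q=(\xi,\eta\cos\varphi)$ of $\Pi'$.  Using $|\eta|\le\rho$ and
$1-|\cos\varphi|\ge\frac12\sin^2\varphi$, we get
\begin{equation}\label{eq:slack}
 g(q)\ \le\ |\eta|\,|\cos\varphi|+\xi\tan\alpha
     \ \le\ \rho-|\eta|\,(1-|\cos\varphi|)
     \ \le\ \rho-\frac{h^2}{2\rho}.
\end{equation}
The points $p$ and $q$ have the same foot on the axis of $H_{i-1}$, and
their distances from it are $\sqrt{d^2+h^2}$ and $d=d(q)$.  Identify
$\Pi'$ with $\Pi$ by undoing the rotation $\psi$.  Then $p$ is obtained
by shifting $q$ directly away from that axis through the distance
\[
 \varepsilon=\sqrt{d^2+h^2}-d\ \le\ \frac{h^2}{2d}.
\]
In case (L), the shift changes $g$ by at most
$\varepsilon/\cos\alpha$.  In case (S), it is in the direction of
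increasing $\xi$ and changes $g$ by at most $\varepsilon$.  In both
cases the change is at most $h^2/(2\rho)$, so \eqref{eq:slack} gives
$g(p)\le\rho$.

The point $p$ is within $O(w)$ of $H_i$.  If $S_{i-1}$ and $S_i$ are
both long, it is therefore in the vacated region by \eqref{eq:bend}.
If $S_{i-1}$ is short, then $p$ has $\xi\ge0$ and lies in the original
place of the long stretch $S_i$.  If $S_i$ is short, then $q$ is at
most $w/2$ beyond $H_i$ in the original direction of $S_i$, and
$\varepsilon\le h<w$.  In that direction, $S_i$ and $S_{i+1}$ together
covered the full width of the strip up to at least $3w/2$ beyond $H_i$.
So again $p$ is in the vacated region.  Moreover, if $p$ is interior to
its piece, then $\xi>0$ and the middle inequality of \eqref{eq:slack}
is strict, so $p$ is interior to the vacated region.  Hence the heel
causes no collision.

\smallskip
In Steps 3 and 4, the tail begins at $H_{i-1}$.  Its flat part meets
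$\Pi$ only on the axis of $H_{i-1}$, at points that have not moved.
Its midline rises at rate at least $\sin\alpha'\sin\delta$, so all its
carriers and upright beads are above $\Pi$.  The bead of $S_{i-1}$, if
there is one, lies on the inner side of the corner $H_{i-1}$.  At the
start of Step 3 it thus extends from the midline in a direction with
positive vertical component.  We roll it upright through such
directions, and it stays above $\Pi$.
\end{proof}

\begin{theorem}\label{thm:motion}
For small $w$, the chain of Lemma~\ref{lem:chain} moves without
collision from each polygon $P_a$ to the straight layout.
\end{theorem}

\begin{proof}
Increase $\varphi_n$ from $0$ to $\pi/2$.  Once it starts to turn,
$S_n$ meets $\Pi$ only at points that have not moved, so we reach
state $n$ without collision.  Lemma~\ref{lem:step} takes us to state
$1$.  Now increase $\varphi_1$ to $\pi$, keeping the beads upright.
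Only $S_0$ lies outside the tail, and the first of the three checks in
Lemma~\ref{lem:step}, with $\Pi'=\Pi$, shows that the tail does not
collide with it.  All bends are now straight, and turning the hinges at
the square cuts gives the straight layout.
\end{proof}

Following one such motion by the reverse of another takes any of the
polygons to any other.  This completes the proof of
Theorem~\ref{thm:main}.

% ----------------------------------------------------------------------
\section{Piano Hinges}
\label{sec:piano}

A \emph{piano hinge} joins two pieces along a segment of their
boundaries.  In Frederickson's model~\cite{Fre06} (see also
\cite{Akl26}), pieces connected by piano hinges form a polygon $P$ if
they can be placed on two levels, each of which tiles $P$, with every
hinge open or closed.  At an open hinge the two pieces lie side by side
on one level.  At a closed hinge one is folded onto the other, and they
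lie on different levels.  The idea of converting twist hinges into
piano hinges is Frederickson's~\cite{Fre06}.  We include a simple
conversion that suffices for existence.

\begin{cor}\label{cor:piano}
For any finite family of polygons of equal area, there is one tree of
piano-hinged pieces that forms each of them.
\end{cor}

\begin{proof}
Take the straight layout of the chain, and replace each piece $X$ by an
upper copy $X^+$ and a lower copy $X^-$.  At a twist hinge between
pieces $X$ and $Z$, choose coordinates with the hinge at the origin,
$X$ locally in $x\le0$, and $Z$ locally in $x\ge0$.  For small
$\varepsilon$, transfer the square
$[0,\varepsilon]\times[-\varepsilon,0]$ from $Z^+$ to $X^+$, and the
square $[0,\varepsilon]\times[0,\varepsilon]$ from $Z^-$ to $X^-$.
Join $X^+$ to $Z^+$ by a piano hinge along
$[0,\varepsilon]\times\{0\}$.  Also join the two copies of each piece
by a closed hinge along a boundary segment away from all these squares.
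The hinges form a tree.

To form a polygon, put each pair $X^+,X^-$ where $X$ lies in that
polygon, exchanging their levels if $X$ is turned over.  A half turn of
$Z$ about the $x$-axis changes the sign of $y$ and exchanges the
levels.  It therefore exchanges the two notches in $Z^+$ and $Z^-$,
which are still filled by the two squares attached to $X^+$ and $X^-$.
It also takes the hinge between $X^+$ and $Z^+$ from open to closed.
So both levels tile the polygon, and every hinge is open or closed.
\end{proof}

% ----------------------------------------------------------------------
\section{Discussion}

Corollary~\ref{cor:piano} concerns the folded positions only; we have
not given a motion between them.  The motion in
Theorem~\ref{thm:main} lets pieces of zero thickness touch along their
boundaries, and it turns some hinges that have the same position in all
the polygons.  Can either kind of dissection always be made to move
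with pieces of positive thickness?

The pieces of Corollary~\ref{cor:piano} make up one connected sheet
that covers each polygon exactly twice.  This should be compared with
the theorem of Demaine and Kamata~\cite{DK26} that almost all pairs of
convex polyhedra have no common unfolding.  Our sheet may change levels
at interior points of a polygon, so it need not be an unfolding of the
doubly covered polygon.

We have not tried to optimize the bound $O(km^4)$.  Do $O(m)$ pieces
suffice for two polygons?  Finally, twist hinges make sense for solids
that share part of a face.  Does every pair of polyhedra with a common
dissection have a twist-hinged one?

\end{document}
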